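\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\fin}{\hfill\rule{2.5mm}{2.5mm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theor}{Theorem}

\title{\bf Radial blow-up outside the origin for the semilinear wave
equation: a short proof in null coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract}: We give a short proof of the main results of Merle
and Zaag on radial blow-up solutions of the semilinear wave equation with a
subconformal or conformal power. Outside the origin, the non-characteristic
points form an open set, on which the blow-up graph is $C^1$ and the
solution converges exponentially fast to a soliton in similarity variables.
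The characteristic points are finite in number in every annulus. The proof
rests on a sign property along the sides of the backward light cone, and on
a maximum principle for a first order system. It needs no spectral theory,
modulation, Liouville theorem or multi-soliton analysis.}

\medskip
{\bf MSC 2020 Classification}: 35L05, 35L71, 35B44, 35B40, 35B50.

\medskip
{\bf Keywords}: Wave equation, radial solution, blow-up graph,
characteristic point, maximum principle.

\section{Introduction}
This paper deals with real radial solutions of the Cauchy problem
\begin{equation}\label{eqU}
\partial_t^2U=\Delta U+|U|^{p-1}U,\qquad
(U,\partial_tU)(0)\in H^1_{\rm loc,u}\times L^2_{\rm loc,u}(\R^N),
\end{equation}
where the subscript means that the norms on unit balls are uniformly
bounded. The exponent satisfies
\begin{equation}\label{condp}
p>1,\qquad\mbox{with }p\le1+\frac4{N-1}\mbox{ when }N\ge2 .
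\end{equation}
The function $u(r,t)=U(x,t)$, $r=|x|$, then solves
\begin{equation}\label{equ}
\partial_t^2u=\partial_r^2u+\frac{N-1}r\partial_ru+|u|^{p-1}u .
\end{equation}

Problem \eqref{eqU} is locally well posed in the energy space, with a
lifespan controlled by the norm of the data (Ginibre, Soffer and Velo
\cite{GSV}, Lindblad and Sogge \cite{LS}). The maximal influence domain of
a blow-up solution is
\[
D=\{(r,t)\;|\;0\le t<T(r)\},
\]
where $T$ is positive and $1$-Lipschitz (Alinhac \cite{Al}). One calls
$r_0\ge0$ \emph{non-characteristic} if, for some $\delta_0\in(0,1)$,
\begin{equation}\label{nonchar}
T(r)\ge T(r_0)-\delta_0|r-r_0|\quad\mbox{for all $r\ge0$ near }r_0 .
\end{equation}
These points form the set $\RR$. The other points, called
\emph{characteristic}, form the set $\SSS$.

\bigskip

Caffarelli and Friedman \cite{CF1,CF2} proved that the blow-up graph is
$C^1$ for nonnegative nonlinearities, under assumptions on the data. For
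arbitrary data in one dimension, Merle and Zaag obtained the profile on
$\RR$ in \cite{MZ07}, the openness of $\RR$ and the regularity of $T$ in
\cite{MZ08}, and the structure of $\SSS$ in \cite{MZ12a,MZ12b}. H\"older
continuity of $T'$ on $\RR$ is due to Nouaili \cite{No}. In \cite{MZ11},
Merle and Zaag adapted their four papers to \eqref{equ} in the region $r>0$.
Their proof goes through a spectral analysis near the solitons, a trapping
theorem and a Liouville theorem. For $\SSS$, it also follows the dynamics of
multi-solitons. See \cite{HZ13,MZ15} for extensions of this method and
\cite{Z26} for a recent survey.

\bigskip

Our aim is to reprove by elementary means the two results announced in the
abstract of \cite{MZ11}. They are Theorem 1 of that paper, which we obtain
in full (Theorem \ref{th1} below), and the local finiteness of $\SSS$
outside the origin (Theorem \ref{th2}). The further results of \cite{MZ11}
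on characteristic points, such as the multi-soliton expansion and the
logarithmic shape of the corner, are neither used nor reproved.

The argument has two parts. First, the solution tends to $+\infty$ or to
$-\infty$ along each side of the backward light cone of a blow-up point.
This fixes its sign between the cone and the blow-up graph. Second, wherever
the solution has a sign, the null derivatives of $|u|^{-(p-1)/2}$
essentially solve a cooperative system. A Harnack inequality for this system
gives at once the regularity of $T$ and the exponential convergence.

Besides the Cauchy theory, the only result we quote is a classical energy
identity. It enters in the last lemma, and plays no role in Theorem
\ref{th1}.

\bigskip

There are three further sections:\\
- Section \ref{sec2} introduces null coordinates and proves the sign
property;\\
- Section \ref{sec3} treats the non-characteristic points;\\
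- Section \ref{sec4} treats the characteristic points.

\medskip
From now on $u$ is a blow-up solution, and
\[
\gamma=\frac2{p-1},\qquad \nu=\gamma+1,\qquad f(v)=|v|^{p-1}v,\qquad
F(v)=\frac{|v|^{p+1}}{p+1}.
\]
Note that $\gamma p=\gamma+2$. Positive constants $c,C$ may depend on $u$
and on the point under study, and $a\simeq b$ means $cb\le a\le Cb$.

\section{A dissipation estimate and a sign property in null
coordinates}\label{sec2}
Fix $r_0>0$ and put $L=1+\frac{N-1}{\gamma r_0}$. Define coordinates
$(\xi,\eta)$, centered at $(r_0,T(r_0))$, by
\begin{equation}\label{coord}
t-T(r_0)+(r-r_0)=\frac{e^{L\xi}-1}L,\qquad
t-T(r_0)-(r-r_0)=\frac{e^{L\eta}-1}L .
\end{equation}
The function $v=r^{(N-1)/2}u$ satisfies
\begin{equation}\label{eqv}
v_{\xi\eta}=g:=hf(v)+Vv,
\end{equation}
where
\[
h=\tfrac14e^{L(\xi+\eta)}r^{-(N-1)/\gamma},\qquad
V=-\tfrac{(N-1)(N-3)}{16r^2}e^{L(\xi+\eta)}.
\]
We work in a fixed small square around the origin, on which $r>0$, $t>0$
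and, thanks to the choice of $L$,
\begin{equation}\label{hmon}
h_\xi\ge c,\qquad h_\eta\ge c .
\end{equation}
We only use the smoothness of $h$ and $V$, the positivity of $h$, and
\eqref{hmon}. Hence we may exchange $\xi$ and $\eta$, or replace $v$ by
$-v$. We fix $A\ge1$ such that $g\ge cv^p$ whenever $v\ge A$.

In these coordinates $D$ is open and $0\in\partial D$. If a point is in $D$,
so are all points with smaller coordinates. Since $r>0$, the function $v$ is
continuous and locally $H^1$ in $D$. Call a rectangle
$R=[\xi_0,\xi_1]\times[\eta_0,\eta_1]$ \emph{admissible} if its bottom and
left sides lie in $D$. Three standard facts hold for such a rectangle.

\medskip
\noindent(A) {\it D'Alembert's formula.} On $R\cap D$,
\[
v=z+\int_{\xi_0}^\xi\!\int_{\eta_0}^\eta g,\qquad
z=v(\xi,\eta_0)+v(\xi_0,\eta)-v(\xi_0,\eta_0).
\]
The double integral is $C^1$. The function $z$ is the sum of an $H^1$
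function of $\xi$ and an $H^1$ function of $\eta$. This regularity justifies
the computations below.

\smallskip
\noindent(B) {\it If the interior of $R$ lies in $D$ and $v$ is bounded
there, then $R\subset D$.} Indeed, truncate $f$ above the bound on $|v|$,
and solve (A) by iteration on a slightly larger admissible rectangle. The
solution is continuous and equals $v$ inside $R$. Thus the truncation is
inactive near $R$, and the maximality of $D$ applies.

\smallskip
\noindent(C) {\it If $z>A$ on $R$, then $v\ge z$ on $R\cap D$.} Indeed, if
$v\le A$ somewhere, there is such a point below which $v\ge A$. Then (A)
gives $v\ge z>A$ at this point, which is absurd. So $v>A$ and $g>0$ on
$R\cap D$.

\medskip
For $Q=(\xi,\eta)$, write $|Q|=|\xi|+|\eta|$, and set
\[
K_\delta=[-\delta,0]^2\setminus\{0\},\qquad
Sv=\xi v_\xi+\eta v_\eta+\gamma v .
\]
We call $r_0$ \emph{proper} if $K_\delta\subset D$ for some $\delta>0$.
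Equivalently, $T(r)>T(r_0)-|r-r_0|$ for all $r\ne r_0$ near $r_0$.
Non-characteristic points are proper, and Section \ref{sec4} will show that
every $r_0>0$ is. In the rest of this section, $r_0$ is proper and such a
$\delta$ is fixed.

\begin{prop}[Finite dissipation]\label{pdiss}
We have
\[
\iint_{K_\delta}(\xi\eta)^{\gamma-1}(Sv)^2\,d\xi\, d\eta<\infty .
\]
\end{prop}
{\bf Remark}: This is the dissipation of the Lyapunov functional of Antonini
and Merle \cite{AM}, and the idea of lowering the vertex comes from their
blow-up criterion. In \cite{MZ11}, the radial term is handled by correcting
the functional as in Hamza and Zaag \cite{HZ12}. Here, \eqref{hmon} gives
the main error term a good sign.

\medskip
\noindent{\it Proof}: Let $0<\epsilon<\delta/2$, and move the origin to
$(-\epsilon,-\epsilon)$. Then $v$ is defined on the closed square
$[-\delta',0]^2$, where $\delta'=\delta-\epsilon$. Put
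$D_1=\xi\partial_\xi$, $D_2=\eta\partial_\eta$ and
$q=(\xi\eta)^{\gamma/2}v$. Equation \eqref{eqv} becomes
\begin{equation}\label{eqq}
(D_1-\tfrac\gamma2)(D_2-\tfrac\gamma2)q=hf(q)+\xi\eta Vq .
\end{equation}
Multiply it by $\dot q:=(D_1+D_2)q=(\xi\eta)^{\gamma/2}Sv$. With
$\Pi=\frac{\gamma^2}8q^2-hF(q)$, we get
\begin{multline*}
D_2\left[\tfrac12(D_1q)^2+\Pi\right]+D_1\left[\tfrac12(D_2q)^2+\Pi\right]\\
=\tfrac\gamma2\dot q^2+(|\xi|h_\xi+|\eta|h_\eta)F(q)+\xi\eta Vq\dot q .
\end{multline*}
By \eqref{hmon} and Young's inequality, the right-hand side is at least
\[
\tfrac\gamma4\dot q^2+c|Q|F(q)-C(\xi\eta)^2q^2
\ge\tfrac\gamma4\dot q^2-C(\xi\eta)^2 .
\]
Integrate over the square against $d\xi\,d\eta/(\xi\eta)$. The boundary
terms on $\xi=0$ and $\eta=0$ vanish, because of the factor
$(\xi\eta)^{\gamma/2}$ in $q$. The term on the bottom side is at most
\[
C\int_{-\delta'}^0|\xi|^{\gamma-1}(\xi^2v_\xi^2+v^2)(\xi,-\delta')\,d\xi .
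\]
This is bounded independently of $\epsilon$, since the bottom side stays in
a fixed null segment of $D$. The left side is similar. Let $\epsilon\to0$
and apply Fatou's lemma.\fin

\bigskip
We now study $v$ on the side $\xi=0$ of the cone. For $0<b\le\delta$, define
\[
\beta(\eta)=v_\eta(0,\eta),\qquad
m(b)=1+\int_{-\delta}^{-b}\beta^2\,d\eta .
\]
The function $m$ is nonincreasing.

\begin{prop}[Sign on the side of the light cone]\label{psign}
We have $b^\nu m(b)\to\infty$ as $b\to0$. Moreover, there is $\theta=\pm1$
such that, for small $b$,
\begin{equation}\label{sign}
\theta\,v(0,-b)\ge c\,(b\,m(b))^{1/2}.
\end{equation}
In particular, $b^{\gamma/2}\theta\,v(0,-b)\to+\infty$.
\end{prop}
{\it Proof}: There are four steps.

\medskip
{\bf Step 1: An energy estimate.} Choose $C_1$ so that
\[
G=hF(v)+\tfrac12Vv^2+C_1\simeq1+|v|^{p+1}.
\]
By \eqref{eqv}, $\partial_\eta G=\frac12\partial_\xi(v_\eta^2)+O(G)$.
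Integrating over $[-\delta,0]\times[-\delta,-b]$ and using Gronwall's lemma,
we obtain
\[
\int_{-\delta}^0G(\xi,-b)\,d\xi\le Cm(b).
\]
Now $|g|\le CG^{p/(p+1)}$, while $\frac1{p+1}=\frac\gamma{2\nu}$ and
$\frac p{p+1}=\frac12+\frac1{2\nu}$. H\"older's inequality gives, for
$0<a\le\delta$,
\begin{equation}\label{holder}
|v_\eta(-a,-b)-\beta(-b)|\le\int_{-a}^0|g(\xi,-b)|\,d\xi
\le C\left(a^\gamma m(b)\right)^{\frac1{2\nu}}m(b)^{\frac12}.
\end{equation}

{\bf Step 2: Growth of $m$.} If $m$ were bounded, \eqref{holder} would bound
$v_\eta(\xi,\cdot)$ in $L^2(-\delta,0)$ uniformly in $\xi$. Then $v$ would
be bounded on $K_\delta$, and (B) would give $0\in D$. Hence
$m(b)\to\infty$. For fixed $a$, \eqref{holder} gives
\[
-m'(b)\le2v_\eta(-a,-b)^2+Ca^{\gamma/\nu}m(b)^{1+1/\nu}.
\]
Divide by $m^{1+1/\nu}$ and integrate over $(0,b)$. Since
$v_\eta(-a,\cdot)\in L^2(-\delta,0)$, we find
\[
m(b)^{-1/\nu}\le C_a\,m(b)^{-1-1/\nu}+Ca^{\gamma/\nu}b,
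\]
with $C$ independent of $a$. The first term on the right is absorbed as
$b\to0$. Thus $\liminf b^\nu m(b)\ge ca^{-\gamma}$ for every $a$, so
$b^\nu m(b)\to\infty$.

\medskip
{\bf Step 3: $\beta$ is nearly homogeneous.} Let $I=[-4b,-b]$. We claim that
there are real numbers $k_b$ such that
\begin{equation}\label{homog}
\left\|\beta-k_b|\eta|^{-\nu}\right\|_{L^2(I)}=o\left(m(b)^{1/2}\right)
\quad\mbox{as }b\to0 .
\end{equation}
Fix $\epsilon>0$, write $m=m(b)$, and define $\ell$ by
$\ell^\gamma b^\nu m=\epsilon$. By Step 2, $\ell\to0$ as $b\to0$. An
overline will denote the average over $\xi\in[-2\ell,-\ell]$. For
$\eta\in I$, \eqref{holder} gives
\begin{equation}\label{avg}
|\overline v\,'-\beta|+\left|(\overline{\xi v_\xi})'\right|
\le3\int_{-2\ell}^0|g|\,d\xi\le C\epsilon^{\frac1{2\nu}}(m/b)^{1/2}.
\end{equation}
Let $\omega(b)$ be the part of the integral of Proposition \ref{pdiss} where
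$\eta\ge-4b$. Then $\omega(b)\to0$, and
\[
\|\overline{Sv}\|_{L^2(I)}^2\le C\ell^{-1}(\ell b)^{1-\gamma}\omega(b)
=C\epsilon^{-1}b^2m\,\omega(b).
\]
By \eqref{avg}, $\overline{\xi v_\xi}$ is constant on $I$ up to an error
$O(\epsilon^{1/(2\nu)}(bm)^{1/2})$. The definition of $S$ therefore yields,
for some constant $k_0$,
\[
\eta\overline v\,'+\gamma\overline v=k_0+e,\qquad
\|e\|_{L^2(I)}\le Cb\,m^{1/2}
\left(\epsilon^{\frac1{2\nu}}+(\omega(b)/\epsilon)^{1/2}\right).
\]
Solve this linear equation on $I$. We get
$\overline v=k_0/\gamma+k_1|\eta|^{-\gamma}+e_1$, where
$\|e_1'\|_{L^2(I)}\le Cb^{-1}\|e\|_{L^2(I)}$ by scaling. Using \eqref{avg}
again, the distance in $L^2(I)$ from $\beta$ to the multiples of
$|\eta|^{-\nu}$ is at most
\[
Cm^{1/2}\left(\epsilon^{\frac1{2\nu}}+(\omega(b)/\epsilon)^{1/2}\right).
\]
Letting $b\to0$ and then $\epsilon\to0$ proves \eqref{homog}.

\medskip
{\bf Step 4: Conclusion.} Let $\vartheta=2^{-\nu}$. Since
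$\|\beta\|_{L^2(I)}^2\le m(b)$, \eqref{homog} implies
\[
m(2b)-m(4b)=2^{-\gamma}\vartheta\,\big(m(b)-m(2b)\big)+o(m(b)).
\]
If $m(2b)\ge\vartheta m(b)$, the right-hand side is at most
$(2^{-\gamma}(1-\vartheta)+o(1))m(2b)$. So there is $b_0$ such that, for
$b\le b_0$,
\[
m(2b)\ge\vartheta m(b)\quad\Longrightarrow\quad m(4b)\ge\vartheta m(2b).
\]
By iteration, the left inequality forces $b^\nu m(b)\le(2b_0)^\nu m(b_0)$.
Step 2 excludes this for small $b$. Hence, for small $b$,
\[
\int_{-2b}^{-b}\beta^2\,d\eta=m(b)-m(2b)\ge(1-\vartheta)m(b).
\]
Thus the main term in \eqref{homog} dominates the error, and
\[
|v(0,-b)-v(0,-2b)|=\left|\int_{-2b}^{-b}\beta\,d\eta\right|
\ge c\,(b\,m(b))^{1/2}.
\]
The difference $v(0,-b)-v(0,-2b)$ is continuous in $b$, so it has a constant
sign $\theta$. Summing over $b,2b,4b,\dots$ gives
$\theta v(0,-b)\ge c(bm(b))^{1/2}-C$. Since $bm(b)\to\infty$, \eqref{sign}
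follows.\fin

\bigskip
The sign now propagates to the outside of the cone.

\begin{cor}[The solution outside the light cone]\label{cout}
There are $a_1,b_1>0$ with the following properties.\\
(i) For $0<b<b_1$, the rectangle $[0,a_1]\times[-b_1,-b]$ is admissible, and
$\theta v>A$ on its intersection with $D$.\\
(ii) If $(a,-b)\in D$ with $0<a\le a_1$ and $0<b\le b_1/2$, then
$a^\gamma b^\nu m(2b)\le C$.\\
(iii) No point $(a,0)$ with $a>0$ lies in $\overline D$.
\end{cor}
{\it Proof}: Assume $\theta=1$. Choose $b_1$ so that \eqref{sign} holds and
$v(0,-b)\ge A+2$ for $b\le b_1$. Then choose $a_1$ so that
$(a_1,-b_1)\in D$ and $|v(\xi,-b_1)-v(0,-b_1)|\le1$ on $[0,a_1]$. By (C),
$v(\xi,\eta)\ge v(0,\eta)-1$ on the set in (i), which proves (i).

For (ii), we use an iteration in the manner of John \cite{J}. Let $M_j$ be
the minimum of $v$ on $[a-2^{-j}a,a]\times[-b-2^{-j}b,-b]$. Then
$M_0\ge c(bm(2b))^{1/2}$, and (A) gives
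\[
M_{j+1}\ge c_1\,4^{-j}ab\,M_j^p .
\]
If $c_1abM_0^{p-1}\ge2^\gamma$, induction gives $M_j\ge2^{\gamma j}M_0$.
This is impossible, as $M_j\le v(a,-b)$. So $abM_0^{2/\gamma}\le C$, which
gives (ii).

Finally, if $(a,0)\in\overline D$, then $(a',-b)\in D$ for all $a'<a$ and
$b>0$. Then (ii) contradicts $b^\nu m(b)\to\infty$.\fin

\section{Results at non-characteristic points}\label{sec3}
The similarity variables at $r_0>0$ are
\[
w_{r_0}(y,s)=(T(r_0)-t)^\gamma u(r,t),\qquad y=\frac{r-r_0}{T(r_0)-t},\qquad
s=-\log(T(r_0)-t).
\]
With $\rho=(1-y^2)^\gamma$, the energy norm and the energy are
\begin{align*}
\|(q_1,q_2)\|_\HH^2&=\int_{-1}^1
\left(q_1^2+(1-y^2)(q_1')^2+q_2^2\right)\rho\,dy,\\
E(w)&=\int_{-1}^1\left(\tfrac12w_s^2+\tfrac12(1-y^2)w_y^2
+\tfrac{\gamma\nu}2w^2-F(w)\right)\rho\,dy .
\end{align*}
The solitons are given, for $|d|<1$, by
\[
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{\gamma/2}}{(1+dy)^\gamma},\qquad
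\kappa_0=(\gamma\nu)^{\gamma/2}
=\left(\frac{2(p+1)}{(p-1)^2}\right)^{\frac1{p-1}}.
\]

\begin{theor}[Regularity and profile on $\RR$; Theorem 1 of
\cite{MZ11}]\label{th1}$ $\\
(i) {\bf (Regularity)} The set $\RR$ is not empty, $\RR\cap(0,\infty)$ is
open, and $T$ is $C^1$ on $\RR\cap(0,\infty)$.\\
(ii) {\bf (Profile)} There are $\mu_0>0$ and $C_0>0$, depending only on $p$,
with the following property. For each $r_0\in\RR\cap(0,\infty)$, there are
$\theta(r_0)=\pm1$ and $s_0(r_0)\ge-\log T(r_0)$ such that, for all
$s\ge s_0$,
\begin{equation}\label{profile}
\left\|(w_{r_0}(s),\partial_sw_{r_0}(s))
-\theta(r_0)\,(\kappa(T'(r_0)),0)\right\|_\HH\le C_0e^{-\mu_0(s-s_0)}.
\end{equation}
In addition, $E(w_{r_0}(s))\to E(\kappa_0)$ as $s\to\infty$.
\end{theor}
{\bf Remark}: The proof gives \eqref{profile} in the stronger norm of
$H^1\times L^2(-1,1)$, and shows that $T'$ is locally H\"older continuous.
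When $N=1$, it applies at every point of the line, with no symmetry
assumption.

\medskip
The theorem reduces to the following statement about positive solutions. It
is written in the coordinates \eqref{coord}, and $r_0$ need not be proper.

\begin{prop}[Blow-up with a constant sign]\label{ppos}
Let $R$ be an admissible rectangle such that $v>A$ on $R\cap D$.\\
(i) In the interior of $R$, the blow-up graph is $C^1$, with $|T'|<1$.\\
(ii) If the origin is interior to $R$, then for large $s$,
\[
\left\|(w_{r_0}(s)-\kappa(T'(r_0)),\partial_sw_{r_0}(s))
\right\|_{H^1\times L^2(-1,1)}\le Ce^{-\mu_0s},
\]
where $\mu_0>0$ depends only on $p$.
\end{prop}
We deduce the theorem first, and prove the proposition afterwards.

\bigskip
\noindent{\it Proof of Theorem \ref{th1}, assuming Proposition \ref{ppos}}:
As in \cite{MZ08}, a point where $T(r)+r/2$ attains its minimum on
$[0,\infty)$ satisfies \eqref{nonchar}. So $\RR\ne\emptyset$. Now let
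$r_0\in\RR\cap(0,\infty)$. We show that $v$ has a sign near the origin.

\medskip
{\bf Step 1: The upper bound.} By \eqref{nonchar}, $(cb,-b)\in D$ for some
$c>0$ and all small $b$. Corollary \ref{cout} (ii) then gives
$m(b)\le Cb^{-2\gamma-1}$. The Cauchy--Schwarz inequality on dyadic
intervals gives $\int_{-\delta}^{-b}|\beta|\le Cb^{-\gamma}$. Also, for
$|\xi|\le|\eta|$, \eqref{holder} gives
$|v_\eta(\xi,\eta)-\beta(\eta)|\le C|\eta|^{-\gamma-1}$. Integrating in
$\eta$, we get $|v|\le C|\eta|^{-\gamma}$ for $|\xi|\le|\eta|$. By symmetry,
\begin{equation}\label{upper}
|v(Q)|\le C|Q|^{-\gamma}\quad\mbox{on }K_\delta .
\end{equation}

{\bf Step 2: The rescaled limits.} Let
$v_\lambda(Q)=\lambda^\gamma v(\lambda Q)$. By \eqref{upper},
$|\partial_\xi\partial_\eta v_\lambda|\le C|Q|^{-\gamma-2}$ on
$K_{\delta/\lambda}$. By (A), $v_\lambda$ is therefore the sum of a term
$O(\lambda^\gamma)$ and a function whose gradient is bounded by
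$C|Q|^{-\gamma-1}$. So every sequence $\lambda\to0$ has a subsequence along
which $v_\lambda\to v_*$, locally uniformly on
$(-\infty,0]^2\setminus\{0\}$. The limit solves
$\partial_\xi\partial_\eta v_*=h(0)f(v_*)$ and satisfies \eqref{upper}.

The integral in Proposition \ref{pdiss} is scale invariant, and its part
over $K_\lambda$ tends to $0$ with $\lambda$. Hence $Sv_*=0$, that is,
$v_*=(\xi\eta)^{-\gamma/2}q(\zeta)$ with $\zeta=\log(\xi/\eta)$. By
\eqref{eqq} and \eqref{upper},
\[
q''=\tfrac{\gamma^2}4q-h(0)f(q),\qquad q(\pm\infty)=0 .
\]
The first integral of this equation is then zero. So either $q=0$, or $q$ is
a multiple of $\cosh^{-\gamma}(\frac{\zeta-\zeta_0}2)$ for some $\zeta_0$.
We recover the classification of \cite{MZ07}: either $v_*=0$, or
\begin{equation}\label{limit}
v_*=\theta\,(c_1|\xi|+c_2|\eta|)^{-\gamma}\quad\mbox{with }
\theta=\pm1\mbox{ and }c_1,c_2>0 .
\end{equation}

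{\bf Step 3: Some limit is not zero.} Otherwise $|Q|^\gamma v(Q)\to0$ as
$Q\to0$. Given $\epsilon>0$, we then have $|g|\le\epsilon|Q|^{-2}|v|$ on
some $K_\lambda$. Let $H_\tau$ be the maximum of $|Q|^{\gamma/2}|v(Q)|$ on
$K_\lambda\cap\{|Q|\ge\tau\}$. Formula (A) gives
\[
H_\tau\le C_\lambda+C(\gamma)\,\epsilon H_\tau .
\]
For small $\epsilon$, this bounds $H_\tau$ independently of $\tau$, which
contradicts Proposition \ref{psign}.

\medskip
{\bf Step 4: Conclusion.} Take a sequence whose limit is \eqref{limit}.
After a change of sign, $\theta=1$. On $[-1,0]^2$,
\[
v_*(\xi,-1)+v_*(-1,\eta)-v_*(-1,-1)\ge v_*(-1,-1)>0 .
\]
So for some small $\lambda$, the function $z$ of the square $[-\lambda,0]^2$
is larger than $A$. By continuity, the same holds for an admissible square
$R=[-\lambda,\epsilon]^2$ with $\epsilon>0$. By (C), Proposition \ref{ppos}
applies to $R$.

Part (i) of that proposition shows that $T$ is $C^1$ near $r_0$ with
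$|T'|<1$. Hence a neighborhood of $r_0$ lies in $\RR$. Part (ii) gives
\eqref{profile} with $C_0=1$, once $s_0$ is large enough. It also gives
$E(w_{r_0}(s))\to E(\kappa(d))$, where $d=T'(r_0)$. Finally, $\kappa(d)$
solves $\rho^{-1}(\rho(1-y^2)\kappa')'=\gamma\nu\kappa-\kappa^p$. Therefore
\[
E(\kappa(d))=\left(\tfrac12-\tfrac1{p+1}\right)
\int_{-1}^1\kappa(d,y)^{p+1}\rho\,dy .
\]
The substitution $y\mapsto\frac{y+d}{1+dy}$ shows that this integral does
not depend on $d$.\fin

\bigskip
The proof of Proposition \ref{ppos} uses a lemma on linear systems.

\begin{lem}[Decay of the oscillation]\label{losc}
Given $\Lambda\ge1$ and $\sigma\in(0,1]$, there is
$\mu=\mu(\Lambda,\sigma)\in(0,\sigma)$ with the following property. Let
$X,Z$ be bounded on $K_\delta$, with $X$, $Z$, $X_\eta$, $Z_\xi$ continuous.
Assume that
\[
|X_\eta-\alpha_1(Z-X)|+|Z_\xi-\alpha_2(X-Z)|\le M|Q|^{\sigma-1},\qquad
\Lambda^{-1}\le|Q|\,\alpha_i(Q)\le\Lambda .
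\]
Then $|X-X_0|+|Z-X_0|\le C|Q|^\mu$ for some real $X_0$. The constant $C$
depends only on $\Lambda,\sigma,\delta,M$ and the bounds on $X$ and $Z$.
\end{lem}
{\bf Remark}: Comparing the first derivatives of a positive solution by a
maximum principle goes back to Caffarelli and Friedman \cite{CF1,CF2}.
Passing from a Lipschitz boundary to a $C^{1,\mu}$ one through a Harnack
inequality is a classical scheme in free boundary problems; see
Athanasopoulos and Caffarelli \cite{AC}.

\medskip
\noindent{\it Proof}: Call $(X_1,Z_1)$ a supersolution if
\[
\partial_\eta X_1\ge\alpha_1(Z_1-X_1),\qquad
\partial_\xi Z_1\ge\alpha_2(X_1-Z_1).
\]
Supersolutions on $K_\lambda$ obey a minimum principle. Namely, a common
lower bound for $X_1$ on the bottom side and $Z_1$ on the left side holds
for both functions everywhere. To see this, add $\epsilon(\xi+\eta)$ to both
functions. Then $\partial_\eta X_1>0$ where $X_1\le Z_1$, and
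$\partial_\xi Z_1>0$ where $Z_1\le X_1$. So on each rectangle
$[-\lambda,\xi]\times[-\lambda,\eta]\subset K_\lambda$, the minimum of
$\min(X_1,Z_1)$ is attained by $X_1$ on the bottom or by $Z_1$ on the left.

Let now $(X_1,Z_1)$ be a nonnegative supersolution on $K_\lambda$. Let $J$
be the mean of $X_1(\cdot,-\lambda)$ on $[-\lambda,-\lambda/2]$. Outside
$(-\lambda/2,0]^2$, we have
$\frac1{2\Lambda}\le\lambda\alpha_i\le2\Lambda$. We integrate the
differential inequalities three times, with constants $c=c(\Lambda)$:\\
- in $\eta$, to get $X_1(\xi,\eta)\ge cX_1(\xi,-\lambda)$ for
$\xi\le-\lambda/2$;\\
- in $\xi$, to get $Z_1\ge cJ$ on $\{-\lambda/2\}\times[-\lambda,0]$ and on
$[-\lambda/2,0]\times[-\lambda,-\lambda/2]$;\\
- in $\eta$ again, to get $X_1\ge cJ$ on
$[-\lambda/2,0]\times\{-\lambda/2\}$.\\
The minimum principle then yields the Harnack inequality
\begin{equation}\label{harnack}
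\min(X_1,Z_1)\ge cJ\quad\mbox{on }K_{\lambda/2}.
\end{equation}

Let $[k_\lambda^-,k_\lambda^+]$ be the smallest closed interval containing
the values of $X$ and $Z$ on $K_\lambda$, and let $\omega_\lambda$ be its
length. Put $e=\frac M\sigma((2\lambda)^\sigma-|Q|^\sigma)$. Both pairs
\[
(X-k_\lambda^-+e,\;Z-k_\lambda^-+e)\quad\mbox{and}\quad
(k_\lambda^+-X+e,\;k_\lambda^+-Z+e)
\]
are nonnegative supersolutions on $K_\lambda$. Their means $J$ add up to at
least $\omega_\lambda$. Adding the two inequalities \eqref{harnack} gives
\[
\omega_{\lambda/2}\le(1-c)\,\omega_\lambda+C\lambda^\sigma .
\]
By iteration, $\omega_\lambda\le C\lambda^\mu$ for any $\mu\in(0,\sigma)$
such that $2^{-\mu}>1-c$.\fin

\bigskip
\noindent{\it Proof of Proposition \ref{ppos}}: Write
$R=[\xi_0,\xi_1]\times[\eta_0,\eta_1]$.

\medskip
{\bf Step 1: A first order system.} We remove the rough part of $v$ by
setting
\[
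\psi=v-z+1+(\xi-\xi_0)+(\eta-\eta_0).
\]
By (A), $\psi$ is $C^1$ on $R\cap D$, with $\psi_{\xi\eta}=g>0$ and
$\psi,\psi_\xi,\psi_\eta\ge1$. Moreover, $v-\psi$ is bounded. Define
\[
\phi=\psi^{-1/\gamma}\in(0,1],\qquad X=-\phi_\xi>0,\qquad Y=-\phi_\eta>0 .
\]
Since $\psi^p=\phi^{-\gamma-2}$, the equation $\psi_{\xi\eta}=g$ reads
\begin{equation}\label{system}
X_\eta=Y_\xi=\frac\nu\phi\,(n-XY),\qquad n=\frac g{\gamma\nu\,\psi^p}.
\end{equation}
Put $n_0=h/(\gamma\nu)$ and $\sigma=\min(\gamma,1)$. As $v=\psi+O(1)$, we
have
\begin{equation}\label{nn0}
|n/n_0-1|\le C\phi^\sigma .
\end{equation}

{\bf Step 2: Bounds on $X$ and $Y$.} For a large constant $B$, let
\[
\Phi_1=\log(X/n_0)+B\phi^\sigma,\qquad\Phi_2=-\log Y+B\phi^\sigma .
\]
By \eqref{system} and \eqref{hmon},
\begin{align*}
\partial_\eta\Phi_1&\le\frac Y\phi
\left[\nu\Big(\frac n{XY}-1\Big)-B\sigma\phi^\sigma\right],\\
\partial_\xi\Phi_2&=\frac X\phi
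\left[\nu\Big(1-\frac n{XY}\Big)-B\sigma\phi^\sigma\right].
\end{align*}
Where $\Phi_1\ge\Phi_2$, we have $XY\ge n_0$, so $\partial_\eta\Phi_1<0$ by
\eqref{nn0}. Likewise, $\partial_\xi\Phi_2<0$ where $\Phi_2\ge\Phi_1$.
Hence, on each rectangle $[\xi_0,\xi]\times[\eta_0,\eta]\subset R\cap D$,
the maximum of $\max(\Phi_1,\Phi_2)$ is attained on the bottom or left side.
These sides lie in a fixed compact subset of $D$. So $X\le C$ and $Y\ge c$.
Exchanging $\xi$ and $\eta$, we conclude that
\begin{equation}\label{XY}
X\simeq1\quad\mbox{and}\quad Y\simeq1\qquad\mbox{on }R\cap D .
\end{equation}

{\bf Step 3: Proof of (i).} Let $P=(\xi_P,\eta_P)\in\partial D$ be interior
to $R$. The open quadrant below $P$ lies in $D$. By (B) and the monotonicity
of $\psi$, $\phi(Q)\to0$ as $Q\to P$ in this quadrant. By \eqref{XY}, it
follows that
\[
\phi(Q)\simeq|Q-P|
\]
there. By (B) again, the sides of the quadrant lie in $D$, except for $P$.
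So the estimate holds on $P+K_\delta$ whenever this set is in $R$.

Let $Z=n_0(P)/Y$. By \eqref{system} and \eqref{nn0}, on $P+K_\delta$,
\begin{equation}\label{lin}
\begin{aligned}
X_\eta&=\frac{\nu Y}\phi(Z-X)+O(|Q-P|^{\sigma-1}),\\
Z_\xi&=\frac{\nu Z}\phi(X-Z)+O(|Q-P|^{\sigma-1}).
\end{aligned}
\end{equation}
Lemma \ref{losc} gives positive numbers $X_P,Y_P$, with $X_PY_P=n_0(P)$,
such that
\begin{equation}\label{holderXY}
|X(Q)-X_P|+|Y(Q)-Y_P|\le C|Q-P|^\mu .
\end{equation}
By integration,
\begin{equation}\label{taylor}
\phi(Q)=X_P(\xi_P-\xi)+Y_P(\eta_P-\eta)+O(|Q-P|^{1+\mu}).
\end{equation}
The constants are locally uniform in $P$.

Let $P'$ be a nearby point of $\partial D$. Take for $Q$ the coordinatewise
minimum of $P$ and $P'$, which lies in both $P+K_\delta$ and $P'+K_\delta$.
Comparing \eqref{holderXY} and \eqref{taylor} for $P$ and for $P'$, we get
\begin{gather*}
|X_P-X_{P'}|+|Y_P-Y_{P'}|\le C|P-P'|^\mu,\\
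X_P(\xi_P-\xi_{P'})+Y_P(\eta_P-\eta_{P'})=O(|P-P'|^{1+\mu}).
\end{gather*}
Thus $\partial D$ is a $C^{1,\mu}$ curve with normal $(X_P,Y_P)$. Both
components of the normal are positive, which means that $|T'|<1$.

\medskip
{\bf Step 4: Proof of (ii).} Take $P=0$. We first make the exponent
universal. In the variables $Q'=(X_0\xi,Y_0\eta)$, we have
$\phi=|Q'|(1+o(1))$, and both coefficients of the system \eqref{lin} become
$(\nu+o(1))/|Q'|$. So Lemma \ref{losc} applies on a smaller square with
$\Lambda=2\nu$. Hence \eqref{holderXY} and \eqref{taylor} hold at $P=0$ with
the exponent $\mu_0=\mu(2\nu,\sigma)$, which depends only on $p$.

Let $\tau=T(r_0)-t$ and $d=(Y_0-X_0)/(Y_0+X_0)$. By \eqref{coord},
$T'(r_0)=d$, and for $|r-r_0|\le\tau$,
\[
\phi=(X_0+Y_0)\big(\tau+d(r-r_0)\big)+O(\tau^{1+\mu_0}).
\]
By \eqref{holderXY}, the error term has gradient $O(\tau^{\mu_0})$. Moreover,
\[
(1-d^2)(X_0+Y_0)^2=4n_0(0)=\frac{r_0^{-(N-1)/\gamma}}{\gamma\nu}.
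\]
It follows that
\[
u=\frac{\kappa_0(1-d^2)^{\gamma/2}}{(\tau+d(r-r_0))^\gamma}+e_1+e_2,\qquad
|e_1|+\tau|\nabla_{r,t}e_1|\le C\tau^{\mu_0-\gamma},
\]
where $e_2=r^{-(N-1)/2}(v-\psi)$. By (A), $e_2$ is bounded, and
$\nabla_{r,t}e_2$ is bounded in $L^2$ on the time sections of the cone. In
similarity variables, the main term is $\kappa(d,y)$. The terms $e_1$ and
$e_2$ contribute $O(\tau^{\mu_0})$ and $O(\tau^\gamma)$ respectively to the
norm in $H^1\times L^2(-1,1)$. Since $\tau=e^{-s}$ and $\mu_0<\gamma$, this
proves (ii).\fin

\section{Results at characteristic points}\label{sec4}
\begin{theor}[Local finiteness of $\SSS$; see Theorem 8 (i) of
\cite{MZ11}]\label{th2}
Every $r_0>0$ has a punctured neighborhood contained in $\RR$. Consequently,
the characteristic points of $U$ in any annulus $\{1/R\le|x|\le R\}$ form
finitely many concentric spheres.
\end{theor}
One configuration cannot be seen from the region $r>0$, namely a blow-up
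graph that follows the forward light cone of $(0,T(0))$. It is excluded by
the next lemma.

\begin{lem}[No light cone issues from the origin]\label{laxis}
For every $r>0$, we have $T(r)<T(0)+r$.
\end{lem}
{\bf Remark}: This statement appears in \cite{MZ11}, where it is derived
from the blow-up rate in dimension $N$. The proof below only averages an
energy identity. Apart from the Cauchy theory, it is the one place where we
need the upper bound in \eqref{condp}.

\bigskip
\noindent{\it Proof of Theorem \ref{th2}, assuming Lemma \ref{laxis}}:
Suppose first that $r_0>0$ is proper. In the coordinates \eqref{coord}, the
points of the blow-up graph with $r>r_0$ near $r_0$ satisfy $0<\xi<a_1$. By
Corollary \ref{cout} (i) and (iii), they also satisfy $-b_1<\eta<0$. So each
of them is interior to one of the rectangles of Corollary \ref{cout} (i). By
Proposition \ref{ppos} (i), it is non-characteristic. The side $r<r_0$ is
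symmetric.

It remains to show that every $r_0>0$ is proper. If not, since $T$ is
$1$-Lipschitz, we have $T(r)=T(r_0)-|r-r_0|$ for all $r$ between $r_0$ and
some $r_1\ne r_0$. Take $r_1\ge0$ as far from $r_0$ as possible on that
side. It is finite because $T>0$, and it is positive by Lemma \ref{laxis}.
By maximality, $r_1$ is proper. But the blow-up graph contains a null
segment rising from $(r_1,T(r_1))$. This contradicts Corollary \ref{cout}
(iii) at $r_1$, or its symmetric version.

The last assertion of the theorem follows by compactness.\fin

\bigskip
\noindent{\it Proof of Lemma \ref{laxis}}: Translate time so that $T(0)=0$,
the data being given at $t=-t_0<0$. If the lemma fails, then $T(r)=r$ on
some interval $[0,b]$ with $b>0$.

If $N=1$, Section \ref{sec2} applies to the even function $U$ at $r_0=0$,
with $L=1$. This point is proper, so Corollary \ref{cout} (iii) is
contradicted. Assume then that $N\ge2$, and let
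$\alpha=\gamma-\frac{N-1}2$. By \eqref{condp}, $\alpha\ge0$.

\medskip
{\bf Step 1: The energy identity.} For $a\in\R^N$ and $0<\tau<|a|<b$, define
\[
W(y,s)=(\tau-t)^\gamma U(x,t),\qquad y=\frac{x-a}{\tau-t},\qquad
s=-\log(\tau-t),
\]
and let $\mathcal E(s)$ be the integral
\[
\int_{|y|<1}\Big(\tfrac12W_s^2+\tfrac12|\nabla W|^2
-\tfrac12(y\cdot\nabla W)^2+\tfrac{\gamma\nu}2W^2-F(W)\Big)
(1-|y|^2)^\alpha dy .
\]
Multiplying the equation of $W$ by $W_s(1-|y|^2)^\alpha$ gives the identity
of Antonini and Merle \cite{AM} (for $\alpha>0$) and of Merle and Zaag
\cite{MZ05} (for $\alpha=0$):
\[
\mathcal E(s_1)-\mathcal E(s_2)=
\begin{cases}
2\alpha\int_{s_1}^{s_2}\int_{|y|<1}W_s^2(1-|y|^2)^{\alpha-1}\,dy\,ds
&\mbox{if }\alpha>0,\\[1mm]
\int_{s_1}^{s_2}\int_{|y|=1}W_s^2\,dS\,ds&\mbox{if }\alpha=0 .
\end{cases}
\]
At the initial time, $\mathcal E\le C$ uniformly in $(a,\tau)$. The vertex
$(a,\tau)$ lies in the domain of $U$, so by the Sobolev embedding,
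\[
\int_{|y|<1}|W|^{p+1}dy
=(\tau-t)^{2\alpha+1}\int_{|x-a|<\tau-t}|U|^{p+1}dx\to0
\quad\mbox{as }s\to\infty .
\]
Thus $\liminf\mathcal E\ge0$, and the total dissipation is at most $C$.

Now $W_s=-(\tau-t)^\gamma S_{a,\tau}U$, where
\[
S_{a,\tau}U=(x-a)\cdot\nabla U+(t-\tau)U_t+\gamma U .
\]
Return to the variables $(x,t)$, and integrate the bound on the dissipation
over $0<\tau<|a|$ and $b/2<|a|<b$. We obtain
\begin{equation}\label{avgN}
\iint\left(\iint(S_{a,\tau}U)^2\,d\pi(\tau)\,da\right)dx\,dt<\infty .
\end{equation}
Here $\tau$ is restricted to $t+|x-a|\le\tau<|a|$. If $\alpha>0$, then
\[
d\pi=2\alpha\left((\tau-t)^2-|x-a|^2\right)^{\alpha-1}d\tau .
\]
If $\alpha=0$, then $\pi$ is the point mass $1/|x-a|$ at $\tau=t+|x-a|$.

\medskip
{\bf Step 2: A weighted bound near the origin.} Fix $(x,t)$ with $t<0$,
$x\neq0$ and $\varrho=|x|+|t|$ small. Keep in \eqref{avgN} only those $a$
for which $a\cdot x\ge\frac12|a||x|$. For them,
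$|a|-|x|\le|x-a|\le|a|-|x|/4$. So $\tau$ ranges over an interval which ends
at $|a|$ and has length between $\varrho/4$ and $\varrho$. Its $\pi$-measure
is $\simeq\varrho^\alpha$. On this interval,
\[
S_{a,\tau}U=-a\cdot\nabla U-|a|U_t+\gamma U+O(\varrho)|\nabla_{x,t}U| .
\]
Since $N\ge2$, the functions $a_1,\dots,a_N,|a|,1$ are linearly independent
on the set of $a$ that we kept. Up to a rotation, this set does not depend
on $x$. Hence, for $\varrho$ less than some $\varrho_0$, the inner integral
in \eqref{avgN} is at least $c\varrho^\alpha(U^2+|\nabla_{x,t}U|^2)$.

Next, since $N+\alpha>1$, Hardy's inequality holds along each ray from the
origin of $\R^{N+1}$:
\[
\int_0^{\varrho_0}\varrho^{N+\alpha-2}U^2\,d\varrho
\le C\int_0^{\varrho_0}\varrho^{N+\alpha}
\left(U^2+(\partial_\varrho U)^2\right)d\varrho .
\]
Altogether,
\begin{equation}\label{hardy}
\iint_{t<0,\;\varrho<\varrho_0}\varrho^\alpha
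\left(\varrho^{-2}U^2+|\nabla_{x,t}U|^2\right)dx\,dt<\infty .
\end{equation}

{\bf Step 3: Conclusion.} Let
$U_\lambda(x,t)=\lambda^\gamma U(\lambda x,\lambda t)$, which solves the
same equation as $U$. By \eqref{hardy}, as $\lambda\to0$,
\[
\int_{-2}^{-1}\int_{|x|<3}
\left(U_\lambda^2+|\nabla_{x,t}U_\lambda|^2\right)dx\,dt
=\lambda^{2\alpha}\,o(\lambda^{-\alpha})\to0 .
\]
So at some time in $(-2,-1)$, the pair $(U_\lambda,\partial_tU_\lambda)$ is
as small as we wish in $H^1\times L^2(|x|<3)$. Extend it to small data on
$\R^N$. The corresponding solution exists for a time at least $3$. By finite
speed of propagation, $U_\lambda$ extends to a neighborhood of $(0,0)$. This
contradicts $T(0)=0$, and completes the proofs of Lemma \ref{laxis} and
Theorem \ref{th2}.\fin

\begin{thebibliography}{99}\small
\bibitem{Al} S. Alinhac. {\it Blowup for nonlinear hyperbolic equations}.
Birkh\"auser, 1995.
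\bibitem{AM} C. Antonini and F. Merle. Optimal bounds on positive blow-up
solutions for a semilinear wave equation. {\it Int. Math. Res. Not.},
(21):1141--1167, 2001.
\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli. A theorem of real
analysis and its application to free boundary problems. {\it Comm. Pure
Appl. Math.}, 38:499--502, 1985.
\bibitem{CF1} L. A. Caffarelli and A. Friedman. Differentiability of the
blow-up curve for one dimensional nonlinear wave equations. {\it Arch.
Rational Mech. Anal.}, 91:83--98, 1985.
\bibitem{CF2} L. A. Caffarelli and A. Friedman. The blow-up boundary for
nonlinear wave equations. {\it Trans. Amer. Math. Soc.}, 297:223--241, 1986.
\bibitem{GSV} J. Ginibre, A. Soffer and G. Velo. The global Cauchy problem
for the critical nonlinear wave equation. {\it J. Funct. Anal.},
110:96--130, 1992.
\bibitem{HZ12} M. A. Hamza and H. Zaag. A Lyapunov functional and blow-up
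results for a class of perturbed semilinear wave equations.
{\it Nonlinearity}, 25:2759--2773, 2012.
\bibitem{HZ13} M. A. Hamza and H. Zaag. Blow-up behavior for the
Klein--Gordon and other perturbed semilinear wave equations.
arXiv:1301.0471, 2013.
\bibitem{J} F. John. Blow-up of solutions of nonlinear wave equations in
three space dimensions. {\it Manuscripta Math.}, 28:235--268, 1979.
\bibitem{LS} H. Lindblad and C. D. Sogge. On existence and scattering with
minimal regularity for semilinear wave equations. {\it J. Funct. Anal.},
130:357--426, 1995.
\bibitem{MZ05} F. Merle and H. Zaag. Determination of the blow-up rate for a
critical semilinear wave equation. {\it Math. Ann.}, 331:395--416, 2005.
\bibitem{MZ07} F. Merle and H. Zaag. Existence and universality of the
blow-up profile for the semilinear wave equation in one space dimension.
{\it J. Funct. Anal.}, 253:43--121, 2007.
\bibitem{MZ08} F. Merle and H. Zaag. Openness of the set of
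non-characteristic points and regularity of the blow-up curve for the 1D
semilinear wave equation. {\it Comm. Math. Phys.}, 282:55--86, 2008.
\bibitem{MZ11} F. Merle and H. Zaag. Blow-up behavior outside the origin for
a semilinear wave equation in the radial case. {\it Bull. Sci. Math.},
135:353--373, 2011. Theorem numbers refer to arXiv:1102.1328.
\bibitem{MZ12a} F. Merle and H. Zaag. Existence and classification of
characteristic points at blow-up for a semilinear wave equation in one space
dimension. {\it Amer. J. Math.}, 134:581--648, 2012.
\bibitem{MZ12b} F. Merle and H. Zaag. Isolatedness of characteristic points
at blowup for a 1-dimensional semilinear wave equation. {\it Duke Math. J.},
161:2837--2908, 2012.
\bibitem{MZ15} F. Merle and H. Zaag. On the stability of the notion of
non-characteristic point and blow-up profile for semilinear wave equations.
arXiv:1309.7760, 2013.
\bibitem{No} N. Nouaili. $C^{1,\alpha}$ regularity of the blow-up curve at
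non characteristic points for the one dimensional semilinear wave equation.
{\it Comm. Partial Differential Equations}, 33:1540--1548, 2008.
\bibitem{Z26} H. Zaag. Soliton resolution at blow-up for the subconformal
nonlinear wave equation. arXiv:2609.17245, 2026.
\end{thebibliography}
\end{document}
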